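\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\def\cV{\mathcal V}
\def\PG{{\rm PG}}
\def\F{{\mathbb F}}
\def\w{\omega}
\def\s{\sigma}

\begin{document}
\baselineskip=16pt

\title{A short proof for the small complete caps of $\PG(4n+1,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cossidente, Csajb\'ok, Marino and Pavese showed that, for every prime power $q>2$, two projected Veronese varieties form a complete cap of $\PG(4n+1,q)$ with $2(q^{2n+1}-1)/(q-1)$ points. We give a short, self-contained proof of their theorem. A secant of one variety never meets a secant of the other, because a field automorphism of odd order has no orbit of length two. Completeness then follows by counting.
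\end{abstract}

\section{Introduction}

A {\em cap} of the projective space $\PG(r,q)$ over the finite field $\F_q$ is a pointset that meets every line in at most two points. It is {\em complete} if no larger cap contains it, that is, if its secant lines cover the space. Taking the points of a complete cap as the columns of a parity check matrix gives a linear code with minimum distance at least $4$ and covering radius at most $2$. Small complete caps thus yield short covering codes; see the survey \cite{G1}.

For $q>2$, counting the points on secants shows that a complete cap of $\PG(r,q)$ has more than $\sqrt2\,q^{(r-1)/2}$ points. For $q$ even and $r$ odd this order of magnitude was attained by B. Segre \cite{Segre} when $r=3$, and by F. Pambianco and L. Storme \cite{PS} in higher dimensions. A. Cossidente, B. Csajb\'ok, G. Marino and F. Pavese \cite{CCMP} attained it for $r=4n+1$ and all $q>2$, with a complete cap $\cV_1\cup\cV_\alpha$ of size $2(q^{2n+1}-1)/(q-1)$. Their proof divides the space into the orbits of a cyclic group and finds a secant through a point of each orbit. For $q$ odd this requires a root of a linearized polynomial. The root is obtained in two separate cases, one of which needs a determinant identity and a theorem of \"Ozbudak on linearized permutations.

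In this paper we prove the same theorem, for the same caps, without constructing any secant and without using any outside result. We show directly that the secants of $\cV_1$ miss those of $\cV_\alpha$. For $q$ odd this amounts to comparing two factorizations of one quadratic polynomial, and for $q$ even to one substitution. This single fact excludes the collinear triples that meet both sets and, by counting, gives completeness.

The counting step is taken from \cite[Section 4]{CCMP}, where it is used for $n=1$, with the disjointness of secants coming from $3\times3$ determinants. For general $n$, disjointness appears in \cite{CCMP} only as a consequence of the main theorem. Parity obstructions like ours are used there to exclude three collinear points. What is new here is the direct argument for four points and all $n$, Lemma \ref{key}. Related work on power functions is discussed in Remark \ref{pcn}.

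\section{Preliminaries}

Throughout, $q>2$ is a prime power, $m=2n+1$, $F=\F_{q^m}$ and $K=\F_{q^{2m}}$. Let $\s$ be the automorphism $t\mapsto t^{q^{m+1}}$ of $K$. On $F$ it acts as $t\mapsto t^q$. Since $m+1$ is even, $\s$ fixes $\F_{q^2}$ elementwise and $\s^m$ is the identity. As $m$ is odd, it follows that
\begin{equation}\label{odd}
\text{$\s$ has no orbit of length two on $K$.}
\end{equation}

\begin{defin}
For $q$ odd put $\alpha=-1$. For $q$ even fix any $\alpha\in\F_q\setminus\{0,1\}$.
\end{defin}

\begin{lemma}\label{key}
If $a,b,x,y,z,w\in K$ satisfy
\begin{equation}\label{system}
a=x^2-y^2=z^2-w^2,\qquad b=xx^\s-yy^\s=\alpha\,(zz^\s-ww^\s),
\end{equation}
then $a=b=0$.
\end{lemma}

\begin{proof}
\underline{Let $q$ be odd.} By \eqref{system}, in $K[T]$ we have
\[
aT^2+2bT+a^\s=(xT+x^\s)^2-(yT+y^\s)^2=(zT-z^\s)^2-(wT-w^\s)^2 .
\]
Factor both differences of squares. With $u_\pm=x\pm y$ and $v_\pm=z\pm w$,
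\[
aT^2+2bT+a^\s=(u_+T+u_+^\s)(u_-T+u_-^\s)=(v_+T-v_+^\s)(v_-T-v_-^\s).
\]
If one of $u_\pm,v_\pm$ is zero, then the polynomial is zero and $a=b=0$. Otherwise, comparing roots gives $-u^\s/u=v^\s/v$ for $v=v_+$ and some $u\in\{u_+,u_-\}$. Then $t=u/v\ne0$ satisfies $t^\s=-t$. So $\{t,-t\}$ is an orbit of length two, contrary to \eqref{odd}.

\underline{Let $q$ be even.} Now $a=s^2$, where $s=x+y=z+w$. If $s=0$, then $x=y$ and $a=b=0$. Otherwise, after dividing $x,y,z,w$ by $s$, we may assume that $y=x+1$ and $w=z+1$. The two expressions for $b$ give
\[
x+x^\s+1=\alpha\,(z+z^\s+1).
\]
Then $t=x+\alpha z$ satisfies $t^\s=t+1+\alpha$. So $\{t,t+1+\alpha\}$ is an orbit of length two, contrary to \eqref{odd}.
\end{proof}

\section{The construction}

Regard $V=F\times F$ as an $\F_q$-vector space, so that $\PG(V)=\PG(4n+1,q)$, and write $P(a,b)$ for the point spanned by a non-zero vector $(a,b)$. For $\w\in F\setminus\{0\}$, the pointsets introduced in \cite{CCMP} are
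\[
\cV_\w=\left\{P(x^2,\w x^{q+1}) : x\in F\setminus\{0\}\right\}.
\]
The vectors spanning the points of $\cV_\w$, together with zero, form the cone
\[
C_\w=\left\{\lambda\,(x^2,\w x^{q+1}) : \lambda\in\F_q,\ x\in F\right\}.
\]

\begin{prop}\label{cap}
Each $\cV_\w$ has $(q^m-1)/(q-1)$ points, no three of them collinear. In particular $|C_\w|=q^m$.
\end{prop}

\begin{proof}
The point $P(x^2,\w x^{q+1})$ determines the ratio $t=x^{q+1}/x^2=x^{q-1}$. Conversely, $t$ determines $x$ up to a factor in $\F_q\setminus\{0\}$, and so determines the point. Hence $|\cV_\w|=(q^m-1)/(q-1)$.

Take three distinct points, given by $x_1,x_2,x_3$, so that the $t_i=x_i^{q-1}$ are distinct. Suppose that $\sum_i\lambda_i(x_i^2,\w x_i^{q+1})=0$ with $\lambda_i\in\F_q$. The first coordinate, the second coordinate and the $q$-th power of the first coordinate give
\[
\sum_{i=1}^3\lambda_ix_i^2\,t_i^{\,j}=0\qquad(j=0,1,2).
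\]
This is a Vandermonde system in the $\lambda_ix_i^2$, so every $\lambda_i$ is zero.
\end{proof}

\begin{prop}\label{secants}
If $c,c'\in C_1$ and $d,d'\in C_\alpha$ satisfy $c-c'=d-d'$, then $c=c'$ and $d=d'$.
\end{prop}

\begin{proof}
Every $\lambda\in\F_q$ has a square root $\mu\in\F_{q^2}$, and $\mu^\s=\mu$. For $e\in F$, putting $x=\mu e\in K$ gives
\[
\lambda\,(e^2,\w e^{q+1})=(x^2,\w xx^\s).
\]
Writing $c,c',d,d'$ in this form, we see that $(a,b)=c-c'=d-d'$ satisfies \eqref{system}. By Lemma \ref{key} it is zero.
\end{proof}

We can now prove the main theorem of \cite{CCMP}, together with its corollary on uniqueness.

\begin{theorem}\label{main}
For every $q>2$, the set $\cV_1\cup\cV_\alpha$ is a complete cap of $\PG(4n+1,q)$ with $2(q^{2n+1}-1)/(q-1)$ points. Moreover, through each point outside the cap there passes exactly one line meeting both $\cV_1$ and $\cV_\alpha$.
\end{theorem}

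\begin{proof}
Both cones contain zero and are closed under multiplication by $\F_q$. So a point of $\cV_\w$, or of a secant of $\cV_\w$, is spanned by a difference of two vectors of $C_\w$. By Proposition \ref{secants}, the sets $\cV_1$ and $\cV_\alpha$ are therefore disjoint, and neither meets a secant of the other. By Proposition \ref{cap}, their union is a cap of the stated size.

Proposition \ref{secants} also says that the map
\[
C_1\times C_\alpha\longrightarrow V,\qquad (c,d)\longmapsto c+d,
\]
is injective. Both sides have $q^{2m}$ elements, so it is bijective. Thus a vector spanning a point $R$ outside the cap equals $c+d$ for exactly one pair $(c,d)$, and $c,d$ are both non-zero. This means that $R$ lies on exactly one line meeting both $\cV_1$ and $\cV_\alpha$. In particular the cap is complete.
\end{proof}

\begin{remark}\label{pcn}
The following link is not used above, and does not seem to have been noted. Let $n\ge1$ and $f(a)=a^{(q^m+q)/2}$. Then $f(\lambda x^2)=\lambda x^{q+1}$ for $\lambda\in\F_q$ and $x\in F$, so $C_\w$ is the graph of $\w f$. The bijection in the last proof says that $y\mapsto f(y+a)-\alpha f(y)$ permutes $F$ for every $a\in F$, that is, $f$ is {\em perfect $\alpha$-nonlinear}. Up to field automorphisms, this property of $f$ is contained in results of S. Mesnager, C. Riera, P. St\u anic\u a, H. Yan and Z. Zhou \cite[Theorems 3 and 6]{MRSYZ}. For $q$ odd they reduce it to the permutation criterion for Dickson polynomials and a gcd computation, neither of which is needed for Lemma \ref{key}. Factoring $x^2\pm y^2$ over a quadratic extension is a standard device in that area; X. Wang and D. Zheng \cite[Section 4]{WZ} apply it, case by case, to systems similar to \eqref{system}.
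\end{remark}

\section{A geometric description}

Theorem \ref{main} does not depend on this section. For completeness we verify the description of the cap by Veronese varieties, which is due to \cite[Section 4]{CCMP}. Let $n\ge1$, and let $W=F^{n+1}$ have coordinates $a_0,\dots,a_n$. Over $\F_q$ we have $\PG(W)=\PG(2n^2+3n,q)$. The equations $a_0=a_1=0$ define a subspace $\Sigma$ of projective dimension $2n^2-n-2$. For $x\in F$ put
\[
\nu_\w(x)=\left(x^2,\ \w x^{q+1},\ x^{q^2+1},\ \dots,\ x^{q^n+1}\right)\in W .
\]

\begin{prop}
The maps $\nu_1$ and $\nu_\alpha$ parametrize two disjoint Veronese varieties of $\PG(W)$, whose projections from $\Sigma$ are $\cV_1$ and $\cV_\alpha$.
\end{prop}

\begin{proof}
Let $\Tr$ be the trace from $F$ to $\F_q$. Composing the linear form $\sum_i\Tr(c_ia_i)$ on $W$ with $\nu_1$ gives the quadratic form $\sum_{i=0}^n\Tr(c_ix^{q^i+1})$ on $F$. Expand it and reduce modulo $x^{q^m}-x$. Since $m=2n+1$, each monomial $x^{q^j+q^k}$ with $0\le j\le k<m$ arises exactly once, and the coefficients are the conjugates of the $c_i$. The degree is at most $2q^{m-1}<q^m$, so the form vanishes only if all $c_i$ are zero.

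As $\dim_{\F_q} W=m(m+1)/2$, the $\F_q$-coordinates of $\nu_1$ are a basis of the space of quadratic forms on $F$. In other words, $\nu_1$ is the Veronese map. The map $\nu_\alpha$ differs from it by the projectivity that multiplies $a_1$ by $\alpha$. Neither variety meets $\Sigma$, and projection from $\Sigma$ keeps the coordinates $(a_0,a_1)$. The images are therefore $\cV_1$ and $\cV_\alpha$. These are disjoint, hence so are the two varieties.
\end{proof}

\end{document}
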